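\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\title[Small simplicial models of tori]{Small simplicial models of tori and the cost of Weyl symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem*{theo*}{Theorem}
\newtheorem*{rem*}{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Vor}{\mathcal{V}}
\newcommand{\Wa}{W_{\mathrm{a}}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tN}{\widetilde{N}}
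\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\supp}{supp}


\begin{document}

\begin{abstract}
The $n$-torus has a simplicial triangulation with $2^{n+1}-1$ vertices, due to K\"uhnel and Lassmann, and this number is conjectured to be minimal.

First, we show that the homotopy version of this conjecture fails by an exponential factor: there is a simplicial complex with $2^{n/2+o(n)}$ vertices that is homotopy equivalent to the $n$-torus. On a random flat torus, the exponent $1/2$ is optimal among complexes whose edges are shortest geodesics. The method also yields lattice tilings of $\R^n$ in which each tile has only $2^{n/2+o(n)}$ neighbours.

We then prove that this gain is incompatible with the Weyl group. For every simply-connected simple compact Lie group of rank $n$, a Weyl-equivariant simplicial model of a maximal torus has at least $2^{n-o(n)}$ vertices.
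\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $K$ be a simply-connected simple compact Lie group of rank $n$, with maximal torus $T$ and Weyl group $W$. In \cite{Gar}, Garnier uses the fundamental alcove to obtain a $W$-equivariant triangulation of $T$ with only $n+1$ vertices. The simplices of this triangulation are not determined by their vertices: in type $A_2$, for instance, nine edges join three vertices. We ask how many vertices are needed to model $T$ by a \emph{simplicial complex}, first without and then with the action of $W$.

Without the action, this is an old question about the torus $\mathbb{T}^n=\R^n/\Z^n$. K\"uhnel and Lassmann \cite{KL88} triangulated $\mathbb{T}^n$ with $2^{n+1}-1$ vertices, and it is conjectured that no triangulation has fewer (see \cite{Lut05}). This is classical for $n\le2$ and was recently proved for $n=3$ by Lee, Lim and Nevo \cite{LLN26}. For the real projective space, the corresponding number is now known to be $\exp(n^{1/2+o(1)})$, by \cite{AAK22} and \cite{FHM+26}.

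General lower bounds in this subject often depend only on the homotopy type. They are then bounds for the \emph{covering type} $\ct(X)$ of Karoubi and Weibel \cite{KW16}, which is the least number of vertices of a simplicial complex homotopy equivalent to $X$ (see \cite{GMP20}). For example, the cup product argument of Arnoux and Marin \cite{AM91} gives $\ct(\mathbb{T}^n)\ge(n+1)(n+2)/2$. As far as we know, the upper bound $\ct(\mathbb{T}^n)\le 2^{n+1}-1$ has not been improved since 1988. Our main result replaces it by roughly its square root.

\begin{theo*}[\ref{main}]
For all large enough $n$, there is a simplicial complex homotopy equivalent to $\mathbb{T}^n$ with at most
\[2^{n/2}\exp\left(2\sqrt{n\log n}\right)\]
vertices.
\end{theo*}

In particular, the K\"uhnel--Lassmann triangulations are far from minimal in their homotopy type, and no homotopy invariant argument can prove the conjecture in all dimensions.

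Let us explain where the gain comes from. Cover a flat torus by translates of a convex set $C$. For the nerve to be a simplicial model, two translates should meet in only one way. The obvious way to ensure this is to make the difference set $C-C$ embed in the torus, and this costs a factor $2^n$ in volume. However, if $C$ is a ball, then \emph{most} differences of two points of $C$ lie in a ball that is only $2^{n/2+o(n)}$ times larger. We choose a torus that accommodates these typical differences only, and we delete from the nerve all the edges that are not shortest geodesics. For a random cover, what remains is locally a cone, and so it has the right homotopy type.

We call a model \emph{geodesic} if its vertices are points of the flat torus $\R^n/L$ and its edges are shortest geodesics (Definition \ref{defmodel}). We denote by $\nu(L)$ the least number of vertices of such a model. For these models, we determine the exponent.

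\begin{theo*}[\ref{sharp}]
If $L\subset\R^n$ is a random lattice, then $\nu(L)=2^{n/2+o(n)}$ with probability tending to $1$.
\end{theo*}

Next, we return to the equivariant setting of \cite{Gar}. There, the conjectured lower bound holds up to a factor $O(\sqrt n)$, in every type and already at the level of homotopy theory.

\begin{theo*}[\ref{equivariant}]
There is an absolute constant $c>0$ such that every finite simplicial complex with a simplicial $W$-action that is $W$-homotopy equivalent to $T$ has at least $c\,2^n/\sqrt n$ vertices. If $-1\in W$, then it has at least $2^n$ vertices.
\end{theo*}

The same dichotomy appears for tilings. By a classical parity argument, a centrally symmetric tile of a lattice tiling of $\R^n$ meets at least $2(2^n-1)$ other tiles.

\begin{theo*}[\ref{tiling}]
For all large enough $n$, there is a finite union of cubes whose $\Z^n$-translates tile $\R^n$ and which meets at most $2^{n/2}\exp(2\sqrt{n\log n})$ of these translates.
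\end{theo*}

\begin{rem*}
The complexes that we construct are not claimed to be manifolds, so the conjecture on triangulations of $\mathbb{T}^n$ is not settled here. We do not prove a lower bound for $\ct(\mathbb{T}^n)$ matching our upper bound either.
\end{rem*}

Several ingredients are borrowed. The gap between $2^n$ and $2^{n/2}$ is the gap between the Brunn--Minkowski inequality and the entropy power inequality, and its geometric form is the theory of restricted Minkowski sums of Szarek and Voiculescu \cite{SV96}. Lattices whose Voronoi cell carries most of a given distribution come from coding theory \cite{Pol94,Loe97}. The lower bound for $\nu(L)$ combines the computation behind Jung's theorem with a result of Ordentlich, Regev and Weiss \cite{ORW22}. Counting the $2^n$ fixed points of $-1$ is a standard device, used for Kummer varieties in \cite{Kuh86}.

\part{Small simplicial models of flat tori}

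\section{Prerequisites and notation}

\subsection{Periodic complexes}
\hfill

\begin{notation*}
We denote by $B$ the open unit ball of the Euclidean space $\R^n$ and by $\omega$ its volume. A \emph{body} is a non-empty bounded open convex set $C\subset\R^n$ with $C=-C$. For a lattice $L\subset\R^n$, we let $\det L$ be its covolume, $\mu(L)$ its covering radius and $\Theta(L):=\omega\mu(L)^n/\det L$ its covering density. The \emph{open Voronoi cell} of $L$ is the body
\[\Vor(L):=\{v\in\R^n~;~|v|<|v-\lambda|,~\forall\lambda\in L\setminus\{0\}\}.\]
It injects into $\R^n/L$ and its elements have norm at most $\mu(L)$.

Logarithms are natural, and ``$n$ large enough'' means larger than an absolute constant. A point of the realization $|N|$ of a simplicial complex $N$ is written $\psi=\sum_s\psi_s[s]$, and $\supp\psi$ is the face $\{s~;~\psi_s>0\}$.
\end{notation*}

\begin{definition}\label{defmodel}
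Let $L\subset\R^n$ be a lattice. A \emph{geodesic model} of $\R^n/L$ is an abstract simplicial complex $\tN$ such that
\begin{enumerate}[label=(\roman*)]
\item its vertex set $\tS$ is a finite union of cosets of $L$ in $\R^n$, and its set of faces is invariant under $L$,
\item we have $s-t\in\Vor(L)$ for every edge $\{s,t\}$,
\item the space $|\tN|$ is contractible.
\end{enumerate}
We let $\nu(L)$ be the least value of $|\tS/L|$ over all geodesic models.
\end{definition}

For example, a fine enough linear triangulation of $\R^n/L$ lifts to a geodesic model. The number $\nu(L)$ does not change when $L$ is rescaled.

\begin{lem}\label{quotient}
If $\tN$ is a geodesic model, then $N:=\tN/L$ is a simplicial complex with vertex set $\tS/L$. The map $|N|\to\R^n/L$ induced by $\psi\mapsto\sum_s\psi_ss$ is a homotopy equivalence. In particular, we have $\ct(\mathbb{T}^n)\le\nu(L)$.
\end{lem}

\begin{proof}
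The neighbours of a vertex $s$, together with $s$ itself, lie in $s+\Vor(L)$. Hence they are pairwise distinct modulo $L$. So each face injects into $\tS/L$, and two faces with the same image and a common vertex are equal. It follows that two faces with the same image are translates of each other, which means that $|\tN|/L$ is the realization of a simplicial complex $N$.

The open stars of $s$ and $s+\lambda$ are disjoint for $\lambda\in L\setminus\{0\}$, so $|\tN|\to|N|$ is a covering with group $L$. The map $\psi\mapsto\sum_s\psi_ss$ is an $L$-equivariant map between the contractible spaces $|\tN|$ and $\R^n$. It therefore induces a homotopy equivalence between the quotients.
\end{proof}

\subsection{Random lattices}
\hfill

For $n\ge2$, the space $SL_n(\R)/SL_n(\Z)$ of lattices of covolume $1$ carries a unique invariant probability measure. A \emph{random lattice} of covolume $D$ is a lattice drawn from this measure and rescaled by $D^{1/n}$. We use the two following results.

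\begin{theo}[Siegel \cite{Sie45}]\label{siegel}
If $f$ is a bounded Riemann integrable function on $\R^n$ with compact support and $L$ is a random lattice of covolume $D$, then the expectation of $\sum_{\lambda\in L\setminus\{0\}}f(\lambda)$ is $D^{-1}\int f$.
\end{theo}

\begin{theo}[Ordentlich--Regev--Weiss \cite{ORW22}]\label{orw}
There is an absolute constant $c_0$ such that a random lattice $L\subset\R^n$ satisfies $\Theta(L)\le c_0n^3$ with probability tending to $1$ as $n\to\infty$.
\end{theo}

The second one is needed only for the lower bound in Theorem \ref{sharp}.

\section{Pruned nerves}

\subsection{A contractibility criterion}
\hfill

Let $\tS\subset\R^n$ be a finite union of cosets of a lattice, let $C$ be a body and let $E\subset\R^n$ be a set with $0\in E=-E$. For $x\in\R^n$, we put
\[\tS_x:=\tS\cap(x+C)=\{s\in\tS~;~x\in s+C\}.\]

\begin{definition}
The \emph{pruned nerve} $\mathcal{N}(\tS,C,E)$ is the simplicial complex on $\tS$ whose faces are the non-empty sets $\sigma$ such that $\sigma-\sigma\subset E$ and $\sigma\subset\tS_x$ for some $x\in\R^n$.

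A point $a\in\tS_x$ is an \emph{apex at $x$} if $a-t\in E$ for all $t\in\tS_x$. We let $O_a$ be the interior of the set of points at which $a$ is an apex. We say that $(\tS,C,E)$ \emph{has enough apexes} if the sets $O_a$ cover $\R^n$.
\end{definition}

Thus $\mathcal{N}(\tS,C,E)$ is obtained from the nerve of the family $(s+C)_{s\in\tS}$ by deleting the edges $\{s,t\}$ with $s-t\notin E$, together with the faces containing them. It is locally finite.

\begin{prop}\label{contractible}
If $(\tS,C,E)$ has enough apexes, then $\mathcal{N}:=\mathcal{N}(\tS,C,E)$ is contractible.
\end{prop}

\begin{proof}
We show that the identity of $|\mathcal{N}|$ factors through $\R^n$ up to homotopy.

Since $O_a\subset a+C$, the cover $(O_a)$ is locally finite. Let $(\rho_a)$ be a partition of unity subordinate to it. By definition, the set of all apexes at $x$ is a face of $\mathcal{N}$, and its union with any face contained in $\tS_x$ is again a face. So the formula $g(x):=\sum_a\rho_a(x)[a]$ defines a continuous map $g:\R^n\to|\mathcal{N}|$, and
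\begin{equation}\label{join}\tag{$\dagger$}
\sigma\cup\supp g(x)\in\mathcal{N}\quad\text{for every face }\sigma\subset\tS_x.
\end{equation}

For each face $\sigma$, choose a point $x_\sigma\in\bigcap_{s\in\sigma}(s+C)$. Let $h:|\mathcal{N}|\to\R^n$ send the barycenter of $\sigma$ to $x_\sigma$ and be affine on the simplices of the barycentric subdivision. A point $\psi\in|\mathcal{N}|$ lies in the relative interior of one such simplex, given by a chain $\sigma_0\subsetneq\cdots\subsetneq\sigma_k$. For $s\in\sigma_0$, we have $\psi_s>0$. We also have $h(\psi)\in s+C$, because this convex set contains all the points $x_{\sigma_i}$. Therefore, the open sets
\[U_s:=\{\psi\in|\mathcal{N}|~;~\psi_s>0\text{ and }h(\psi)\in s+C\}\]
form a locally finite cover of $|\mathcal{N}|$. Let $(r_s)$ be a partition of unity subordinate to it and put $r(\psi):=\sum_sr_s(\psi)[s]$. Then
\[\supp r(\psi)\subset\supp\psi\cap\tS_{h(\psi)}.\]
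The inclusion in $\supp\psi$ shows that the straight-line homotopy from the identity to $r$ stays in $|\mathcal{N}|$. By (\ref{join}), so does the straight-line homotopy from $r$ to $g\circ h$.
\end{proof}

\subsection{Random sets have enough apexes}
\hfill

\begin{prop}\label{apexes}
Let $n$ be large enough. Let $L\subset\R^n$ be a lattice, $C$ a body that injects into $\R^n/L$, and $E$ an open set with $0\in E=-E$. Assume that $\kappa:=\det L/\vol C$ is at most $2^n$ and that
\begin{equation}\label{typical}\tag{$\star$}
\vol\big(C\setminus(y+E)\big)\le 8n^{-3}\vol C\qquad\text{for all }y\in C.
\end{equation}
Choose $k:=\lceil n^2\kappa\rceil$ points of $\R^n/L$ independently and uniformly, and let $\tS$ be their preimage in $\R^n$. Then $\left(\tS,(1-\tfrac1n)C,E\right)$ has enough apexes with probability at least $1/2$.
\end{prop}

\begin{proof}
Call $x_0\in\R^n$ \emph{good} if there is a point $a\in\tS\cap\left(x_0+(1-\frac2n)C\right)$ such that $a-t\in E$ for all $t\in\tS\cap(x_0+C)$. This property is invariant under $L$. For $x\in x_0+\frac1nC$, we have
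\[x_0+\left(1-\tfrac2n\right)C~\subset~x+\left(1-\tfrac1n\right)C~\subset~x_0+C.\]
So, for the body $(1-\frac1n)C$, the point $a$ is an apex at every point of the open set $x_0+\frac1nC$.

Let $X\subset\R^n/L$ be a maximal set such that the translates of $\frac1{2n}C$ by the points of $X$ are disjoint in $\R^n/L$. Comparing volumes gives $|X|\le\kappa(2n)^n\le(4n)^n$. By maximality, the translates of $\frac1nC$ by the points of $X$ cover $\R^n/L$. Since $3(4n)^ne^{-n^2/64}$ tends to $0$, it suffices to prove that a fixed point $x_0$ fails to be good with probability at most $3e^{-n^2/64}$.

Let $m$ and $m'$ be the numbers of chosen points in the images of $x_0+C$ and of $x_0+(1-\frac2n)C$, respectively. They are binomial variables. As $\kappa\ge1$, the mean of $m$ lies in $[n^2,n^2+1]$. The mean of $m'$ is at least $(1-\frac2n)^nn^2\ge n^2/8$. Chernoff's inequalities give
\[\Prob(m>3n^2)\le e^{-n^2/3}\qquad\text{and}\qquad\Prob(m'\le n^2/16)\le e^{-n^2/64}.\]

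Let $\Gamma$ be the graph on the $m$ points of $\tS\cap(x_0+C)$ in which $s$ and $t$ are joined when $s-t\notin E$. If $x_0$ is not good, then $\Gamma$ has at least $m'$ non-isolated vertices, so a spanning forest of $\Gamma$ has at least $m'/2$ edges. If moreover $m'>n^2/16$, then $\Gamma$ contains a forest with $j:=\lceil n^2/32\rceil$ edges.

Now condition on the set of indices of the chosen points that fall in the image of $x_0+C$, and assume that $m\le3n^2$. The lifts of these points are independent and uniform in $x_0+C$. Given all the other points, a leaf of a forest is joined in $\Gamma$ to its neighbour with probability at most $8n^{-3}$, by (\ref{typical}). Removing leaves one at a time, we see that a given forest with $j$ edges is contained in $\Gamma$ with probability at most $(8n^{-3})^j$. The number of such forests is at most
\[\binom{\binom m2}{j}\le\left(\frac{em^2}{2j}\right)^j\le(144\,e\,n^2)^j\le(400\,n^2)^j.\]
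Hence $\Gamma$ contains one of them with conditional probability at most $(3200/n)^j\le e^{-n^2/32}$. Adding up the three estimates gives the required bound.
\end{proof}

\section{The covering type of the torus}

From now on, we put
\[\tau:=\sqrt{\frac{6\log n}{n}}\qquad\text{and}\qquad d:=\sqrt{2+2\tau}.\]
Since $1+\tau\le e^\tau$, we have
\begin{equation}\label{dn}\tag{$\ddagger$}
d^n\le2^{n/2}\exp\left(\sqrt{\tfrac32\,n\log n}\right).
\end{equation}

\subsection{Typical differences and Voronoi cells}
\hfill

\begin{lem}\label{cap}
For $n$ large enough and $y\in B$, we have $\vol\big(B\setminus(y+dB)\big)\le n^{-3}\omega$.
\end{lem}

\begin{proof}
If $z\in B$ and $|z-y|\ge d$, then $2+2\tau\le2-2\langle y,z\rangle$. So $y\ne0$, and the unit vector $u:=-y/|y|$ satisfies $\langle u,z\rangle\ge\tau$. This gives $|z-\tau u|^2\le1-\tau^2$. The set in question thus lies in a ball of volume $(1-\tau^2)^{n/2}\omega\le e^{-n\tau^2/2}\omega=n^{-3}\omega$.
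\end{proof}

Condition (\ref{typical}) is required for \emph{every} $y$ in a convex set. For the ball and the Voronoi cell of a random lattice we only obtain it on average, so we shrink the ball.

\begin{prop}\label{body}
Let $n$ be large enough and let $L$ be a random lattice of covolume $n^4d^n\omega$. With probability at least $1-1/n$, there is a body $C\subset\Vor(L)$ with $\vol C\ge\omega/2$ that satisfies (\ref{typical}) for $E=\Vor(L)$.
\end{prop}

\begin{proof}
Let $Z$ and $Z'$ be independent and uniform in $B$, and put $f(v):=\Prob(|Z-Z'-v|\le d)$. This function is continuous, has compact support and has integral $d^n\omega$. By Theorem \ref{siegel} and Markov's inequality, we have
\[\sum_{\lambda\in L\setminus\{0\}}f(\lambda)\le n^{-3}\]
with probability at least $1-1/n$. Fix such a lattice and write $\Vor:=\Vor(L)$. If $Z-Z'\notin\Vor$, then either $|Z-Z'|\ge d$, or $|Z-Z'-\lambda|\le|Z-Z'|<d$ for some $\lambda\in L\setminus\{0\}$. Using Lemma \ref{cap}, we get
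\[\Prob(Z-Z'\notin\Vor)\le2n^{-3}.\]

Consider the continuous even function $\phi(y):=\vol\big(B\cap(y+\Vor)\big)/\omega$ and the set
\[C:=\{y\in B~;~\phi(y)>1-4n^{-3}\}.\]
As $B$ and $\Vor$ are convex, the Brunn--Minkowski inequality shows that $\phi^{1/n}$ is concave on $\{\phi>0\}$. So $C$ is open, convex and symmetric. The mean of $1-\phi$ over $B$ is $\Prob(Z-Z'\notin\Vor)$, hence $\vol C\ge\omega/2$ by Markov's inequality. For $y\in C$, we have
\[\vol\big(C\setminus(y+\Vor)\big)\le\vol\big(B\setminus(y+\Vor)\big)<4n^{-3}\omega\le8n^{-3}\vol C,\]
which is (\ref{typical}).

Finally, let $y\in C$. The set $B\cap(y+\Vor)$ fills more than half of $B$, so it contains two opposite points. By convexity it contains $0$, and thus $y\in\Vor$.
\end{proof}

\subsection{The upper bound}
\hfill

\begin{theo}\label{main}
For $n$ large enough, a random lattice $L\subset\R^n$ satisfies
\[\nu(L)\le2^{n/2}\exp\left(2\sqrt{n\log n}\right)\]
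with probability at least $1-1/n$. In particular, there is a simplicial complex homotopy equivalent to $\mathbb{T}^n$ with at most this number of vertices.
\end{theo}

\begin{proof}
After rescaling, we may assume that $L$ has covolume $n^4d^n\omega$. Suppose that the conclusion of Proposition \ref{body} holds, with the body $C$. Then $C$ injects into $\R^n/L$, and $\kappa=\det L/\vol C\le2n^4d^n\le2^n$ by (\ref{dn}). Proposition \ref{apexes}, applied with $E=\Vor(L)$, provides a union $\tS$ of at most $2n^6d^n+1$ cosets of $L$ such that $\left(\tS,(1-\frac1n)C,\Vor(L)\right)$ has enough apexes.

The corresponding pruned nerve satisfies conditions (i) and (ii) of Definition \ref{defmodel} by construction, and it is contractible by Proposition \ref{contractible}. So it is a geodesic model, and $\nu(L)\le2n^6d^n+1$. The stated bound follows from (\ref{dn}), since $\sqrt{3/2}<2$. The last assertion follows from Lemma \ref{quotient}.
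\end{proof}

\subsection{Optimality among geodesic models}
\hfill

\begin{prop}\label{jung}
For every lattice $L\subset\R^n$, we have $\nu(L)\ge2^{n/2}/\Theta(L)$.
\end{prop}

\begin{proof}
Let $\tN$ be a geodesic model with vertex set $\tS$. The map $|N|\to\R^n/L$ of Lemma \ref{quotient} is non-zero on $H_n$, so it is surjective. Thus every $x\in\R^n$ can be written as $x=\sum_s\psi_ss$ with $\psi\in|\tN|$. The edges have length at most $\mu(L)$, hence
\[\sum_s\psi_s|s-x|^2=\frac12\sum_{s,t}\psi_s\psi_t|s-t|^2\le\frac{\mu(L)^2}{2}.\]
Therefore, the closed balls of radius $\mu(L)/\sqrt2$ centered on $\tS$ cover $\R^n$. This gives
\[|\tS/L|\cdot2^{-n/2}\omega\mu(L)^n\ge\det L.\qedhere\]
\end{proof}

Combining this with Theorems \ref{orw} and \ref{main}, we obtain the following result.

\begin{theo}\label{sharp}
With probability tending to $1$ as $n\to\infty$, a random lattice $L\subset\R^n$ satisfies
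\[\frac{2^{n/2}}{c_0n^3}~\le~\nu(L)~\le~2^{n/2}\exp\left(2\sqrt{n\log n}\right).\]
\end{theo}

\begin{rem}
A product of two simplicial complexes can be triangulated without new vertices. So $\ct(\mathbb{T}^n)$ is submultiplicative in $n$, and the limit $\gamma:=\lim_n\frac1n\log_2\ct(\mathbb{T}^n)$ exists. Theorem \ref{main} shows that $\gamma\le1/2$, and Theorem \ref{sharp} suggests that equality holds. We do not know how to prove that $\gamma>0$.
\end{rem}

\part{The cost of symmetry}

\section{Weyl-equivariant models of maximal tori}

Let $K$ be a simply-connected simple compact Lie group of rank $n$. We write its maximal torus as $T=\mathfrak{t}/Y$, where $Y$ is the coroot lattice. The affine Weyl group is $\Wa=Y\rtimes W$, and $\mathrm{t}_y$ denotes the translation by $y\in Y$.

Throughout this section, $N$ is a finite connected simplicial complex with vertex set $S$ and with a simplicial action of $W$. We assume that there is a $W$-map $T\to|N|$ inducing an isomorphism on fundamental groups. This holds if $|N|$ is $W$-homotopy equivalent to $T$, and in particular for every $W$-invariant simplicial triangulation of $T$.

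\subsection{Lifting to the affine Weyl group}
\hfill

Let $\tN$ be the universal cover of $N$ and let $\varphi:\mathfrak{t}\to|\tN|$ lift the given map. For $g\in\Wa$ with image $w\in W$, there is a unique lift $\widetilde{w}$ of $w$ to $\tN$ such that $\widetilde{w}\circ\varphi=\varphi\circ g$. This defines a simplicial action of $\Wa$ on $\tN$ for which $\varphi$ is equivariant and $Y$ is the group of deck transformations. For $x\in\mathfrak{t}$, we put
\[\sigma_x:=\supp\varphi(x).\]
This face of $\tN$ is invariant under the stabilizer of $x$ in $\Wa$.

We say that two vertices of $\tN$ are \emph{close} if they are equal or adjacent. Since $N$ is a simplicial complex, it has neither loops nor multiple edges, which gives:
\begin{equation}\label{unique}\tag{$\ast$}
\text{two vertices in the same $Y$-orbit that are close to a common vertex are equal.}
\end{equation}

\subsection{The bound given by an involution}
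\hfill

\begin{prop}\label{involution}
Let $w\in W$ be an involution and let $Y^-:=\{y\in Y~;~wy=-y\}$. Then
\[|S|\ge\big|Y^-/(1-w)Y\big|.\]
\end{prop}

\begin{proof}
For $y\in Y^-$, the element $\mathrm{t}_yw\in\Wa$ fixes $y/2$. If we choose a vertex $v_y\in\sigma_{y/2}$, then $\mathrm{t}_yw\cdot v_y$ is close to $v_y$.

Assume that $v_y$ and $v_{y'}$ have the same image in $S$, say $v_{y'}=\mathrm{t}_zv_y$. Then the element
\[\mathrm{t}_{-z}(\mathrm{t}_{y'}w)\mathrm{t}_z=\mathrm{t}_{y'-(1-w)z}\,w\]
also sends $v_y$ to a vertex close to $v_y$. The two images of $v_y$ lie in the same $Y$-orbit, so they are equal by (\ref{unique}). As $Y$ acts freely, we get $y=y'-(1-w)z$. Hence distinct classes in $Y^-/(1-w)Y$ give distinct elements of $S$.
\end{proof}

\begin{cor}\label{BCD}
If $-1\in W$, then $|S|\ge2^n$. In type $D_n$ with $n$ odd, we have $|S|\ge2^{n-2}$.
\end{cor}

\begin{proof}
For $w=-1$, the group in Proposition \ref{involution} is $Y/2Y$. In type $D_n$, the lattice $Y$ consists of the vectors of $\Z^n$ with even sum. For $n$ odd, we may take $w=\mathrm{diag}(-1,\dotsc,-1,1)$. Then $Y^-$ is the set of vectors of $\Z^{n-1}\times\{0\}$ with even sum, and $(1-w)Y=2\Z^{n-1}\times\{0\}$ has index $2^{n-2}$ in it.
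\end{proof}

\subsection{The case of type $A$}
\hfill

In type $A$, we use an edge of the fundamental alcove instead of an involution. We denote by $\Alt(I)$ the alternating group of a finite set $I$ and write $\Alt_m:=\Alt(\{1,\dotsc,m\})$. We need the following classical description of subgroups of small index.

\begin{lem}[{\cite[Theorem 5.2A]{DM96}}]\label{index}
Let $m\ge10$ and $1\le r\le m/2$. If a subgroup $G\le\Alt_m$ has index less than $\frac12\binom mr$, then there is a set $J\subset\{1,\dotsc,m\}$ with $|J|<r$ such that $G$ preserves $J$ and contains $\Alt(J^{\complement})$.
\end{lem}

\begin{prop}\label{typeA}
In type $A_n$ with $n\ge9$, we have
\[|S|\ge\frac12\binom{n+1}{\lfloor(n-1)/2\rfloor}.\]
\end{prop}

\begin{proof}
Put $m:=n+1$ and $a:=\lfloor m/2\rfloor$. We have $W=\Sym_m$, $\mathfrak{t}=\{x\in\R^m~;~\sum_ix_i=0\}$ and $Y=\mathfrak{t}\cap\Z^m$. Assume for contradiction that $|S|<\frac12\binom m{a-1}$.

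Let $v$ be a vertex of $\tN$. By Lemma \ref{index}, there is a set $J(v)$ with $|J(v)|\le a-2$ such that $\Alt(J(v)^\complement)$ fixes the image of $v$ in $S$. Moreover, $J(v)^\complement$ is an orbit of the stabilizer of this image in $\Alt_m$, and it is the only one with more than $m/2$ elements. Hence $J(gv)=wJ(v)$ for every $g\in\Wa$ with image $w\in W$.

The stabilizer of $v$ in $\Wa$ embeds in $W$, so it is finite and fixes a point of $\mathfrak{t}$. We may thus choose a $\Wa$-equivariant map $v\mapsto p(v)$ from the vertices of $\tN$ to $\mathfrak{t}$. We write $p_{ij}(v)$ for the difference between the coordinates of $p(v)$ with indices $i$ and $j$. We claim that
\begin{equation}\label{agree}\tag{$\circledast$}
p_{ij}(u)=p_{ij}(v)\quad\text{if $u,v$ are close and $i,j,k$ are distinct indices outside $J(u)\cup J(v)$.}
\end{equation}
Indeed, the $3$-cycle $c=(i\,j\,k)$ fixes the images of $u$ and $v$ in $S$. Let $g\in\Wa$ be the lift of $c$ that fixes $u$. Then $gv$ is close to $u$ and lies in the $Y$-orbit of $v$, so $gv=v$ by (\ref{unique}). Therefore $g$ fixes both $p(u)$ and $p(v)$. Its linear part $c$ then fixes $p(u)-p(v)$, and this proves (\ref{agree}).

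Let $A:=\{1,\dotsc,a\}$ and $A':=A^\complement$, and let $P\le W$ be the subgroup preserving $A$. Let $\varpi\in\mathfrak{t}$ be the fundamental coweight such that $\varpi_i-\varpi_j=1$ for all $i\in A$ and $j\in A'$. The group $P$ fixes each point $x$ of the segment $[0,\varpi]$, so it preserves the face $\sigma_x$. We claim that the number
\[\delta(x):=p_{ij}(v),\qquad\text{where}\quad v\in\sigma_x,\quad i\in A\setminus J(v),\quad j\in A'\setminus J(v),\]
does not depend on the choice of $(v,i,j)$. Such a choice is possible, because $A\setminus J(v)$ and $A'\setminus J(v)$ both have at least two elements. Given two choices $(v,i,j)$ and $(v',i',j')$, pick $k\in A\setminus J(v)$ different from $i$ and $k'\in A\setminus J(v')$ different from $i'$. Let $w\in P$ send $(i',j',k')$ to $(i,j,k)$. Then $wv'$ belongs to $\sigma_x$, and $i,j,k$ lie outside $J(wv')$. By (\ref{agree}), we get $p_{ij}(v)=p_{ij}(wv')=p_{i'j'}(v')$, as claimed.

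We have $\sigma_x\subset\sigma_{x'}$ for $x'$ near $x$. So $\delta$ is locally constant, hence constant, on $[0,\varpi]$.

Now let $\theta\in\{0,1\}$ and choose $(v,i,j)$ as above for the point $x=\theta\varpi$. The reflection $g$ in the hyperplane $\{z\in\mathfrak{t}~;~z_i-z_j=\theta\}$ belongs to $\Wa$ and fixes $x$. Thus $gv\in\sigma_x$. The linear part of $g$ is $(i\,j)$, so $J(gv)=J(v)$. It follows that
\[\delta(x)=p_{ij}(gv)=2\theta-p_{ij}(v)=2\theta-\delta(x).\]
Hence $\delta(0)=0$ and $\delta(\varpi)=1$, which is a contradiction.
\end{proof}

We can now state the result in all types.

\begin{theo}\label{equivariant}
There is an absolute constant $c>0$ with the following property. For every simply-connected simple compact Lie group of rank $n$, every finite simplicial complex with a simplicial $W$-action that is $W$-homotopy equivalent to $T$ has at least $c\,2^n/\sqrt n$ vertices. If $-1\in W$, then it has at least $2^n$ vertices.
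\end{theo}

\begin{proof}
We have $-1\in W$ except in types $A_n$ with $n\ge2$, $D_n$ with $n$ odd, and $E_6$. So Corollary \ref{BCD} and Proposition \ref{typeA} cover all groups but finitely many, and these are absorbed in the constant. By Stirling's formula, the binomial coefficient in Proposition \ref{typeA} has order $2^n/\sqrt n$.
\end{proof}

\section{Lattice tilings}

A \emph{tile} for a lattice $\Lambda\subset\R^n$ is a compact set $F$, equal to the closure of its interior, whose $\Lambda$-translates cover $\R^n$ and have disjoint interiors. Its \emph{neighbours} are the translates $F+\lambda$ with $\lambda\in\Lambda\setminus\{0\}$ that meet $F$. We do not require $F$ to be connected.

\subsection{Symmetric tiles}
\hfill

We recall the parity argument, which goes back to Minkowski and Voronoi.

\begin{lem}
A centrally symmetric tile has at least $2(2^n-1)$ neighbours.
\end{lem}

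\begin{proof}
After a translation, we may assume that $F=-F$. For $\lambda\in\Lambda\setminus2\Lambda$, there is some $\lambda'\in\Lambda$ such that $v:=\lambda/2-\lambda'$ belongs to $F$. Then $-v\in F$ as well, so $F$ meets $F+2v$ and $F-2v$. The two vectors $\pm2v$ are distinct and congruent to $\lambda$ modulo $2\Lambda$. Each non-zero class of $\Lambda/2\Lambda$ thus accounts for two neighbours.
\end{proof}

\subsection{Tiles with few neighbours}
\hfill

\begin{theo}\label{tiling}
For $n$ large enough, there is a tile for $\Z^n$ that is a finite union of cubes and has at most $2^{n/2}\exp(2\sqrt{n\log n})$ neighbours.
\end{theo}

\begin{proof}
Let $Z$ be uniform in $B$ and put $E:=dB$. The functions $f_1(v):=\Prob(|Z-v|\le1)$ and $f_2:=d^{-n}\mathbf{1}_E$ both have integral $\omega$. By Theorem \ref{siegel}, there is a lattice $\Lambda$ of covolume $4\omega$ with
\[\sum_{\lambda\in\Lambda\setminus\{0\}}\big(f_1(\lambda)+f_2(\lambda)\big)\le\frac12.\]
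The bound on $f_2$ gives $|\Lambda\cap E|\le1+d^n/2\le d^n$. If $Z\notin\Vor(\Lambda)$, then $|Z-\lambda|\le|Z|<1$ for some $\lambda\ne0$. So the bound on $f_1$ shows that the body $C:=B\cap\Vor(\Lambda)$ has volume at least $\omega/2$. By Lemma \ref{cap}, the triple $(\Lambda,C,E)$ satisfies the assumptions of Proposition \ref{apexes}, with $\kappa\le8$.

Let $s_1,\dotsc,s_k\in\R^n$ be lifts of the $k\le8n^2$ random points of that proposition. They are almost surely distinct modulo $\Lambda$. For $i\ne j$, the expectation of $|\Lambda\cap(E+s_i-s_j)|$ is $\vol E/\det\Lambda=d^n/4$. By Markov's inequality, we have
\[\sum_{i\ne j}|\Lambda\cap(E+s_i-s_j)|\le k^2d^n\]
with probability at least $3/4$. Hence we can choose the points so that this inequality holds and $\left(\tS,(1-\frac1n)C,E\right)$ has enough apexes, where $\tS=\bigcup_i(s_i+\Lambda)$.

The open cover $(O_a)$ of $\R^n$ is $\Lambda$-invariant, so it has a Lebesgue number. Fix a basis of $\Lambda$ and an integer $M$ so large that each closed cell $\beta$ of the corresponding grid for $\frac1M\Lambda$ lies in some $O_{a(\beta)}$. We choose these apexes so that $a(\beta+\lambda)=a(\beta)+\lambda$ for all $\lambda\in\Lambda$. Let $F$ be the union of the cells $\beta$ with $a(\beta)\in\{s_1,\dotsc,s_k\}$. Each $\Lambda$-orbit of cells contains exactly one of them, so $F$ is a tile.

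If $x\in F\cap(F+\lambda)$, then there are indices $i$ and $j$ such that $s_i$ and $s_j+\lambda$ are both apexes at $x$. Hence $\lambda\in E+s_i-s_j$. So $F$ has at most $(k^2+1)d^n\le(64n^4+1)d^n$ neighbours, and (\ref{dn}) gives the stated bound. Finally, the linear map sending the chosen basis of $\Lambda$ to the standard basis of $\Z^n$ turns $F$ into a union of cubes.
\end{proof}

\end{document}
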